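\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,geometry,times}

\title{A proof of the Borel completeness of non-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\phi{\varphi}
\def\Z{{\mathbb Z}}
\def\K{{\cal K}}
\def\V{{\cal V}}
\def\Y{{\cal Y}}
\def\Th{{\rm Th}}
\def\Fin{{\rm Fin}}
\def\rk{{\rm rk}}
\def\cat{{}^\frown}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\maketitle

\section{Introduction}

In 1989, Friedman and Stanley \cite{FS} proved that graphs, trees, linear orders, fields and nilpotent groups are {\em Borel complete}: isomorphism on any class of countable structures Borel reduces to isomorphism on each of these classes. The list has since grown one class at a time. Camerlo and Gao \cite{CG} added Boolean algebras, Paolini and Shelah \cite{PS} added torsion-free abelian groups, and Ma and Song \cite{MS} added Steiner triple systems. Laskowski and Ulrich \cite{LU1} gave a short proof for torsion-free abelian groups and then developed it into a dichotomy \cite{LU2}: the modules over a countable commutative ring are either Borel complete or have only countably many countable members up to isomorphism.

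One would like a dividing line of this sort for all classes defined by equations. In this article we show that every non-abelian class falls on the complete side. The line is drawn by the following notion from stability theory.

\begin{Definition} {\em A formula $\phi(x,y)$, where $x$ and $y$ are tuples of variables, is {\em normal in $M$} if any two sets $\phi(M,b)$ and $\phi(M,b')$ are equal or disjoint. Thus $\phi$ fails to be normal exactly when there are tuples $a,a',b,b'$ with
\begin{equation} \label{corner}
M\models \phi(a,b)\wedge\phi(a',b)\wedge\phi(a,b')\wedge\neg\phi(a',b').
\end{equation}}
\end{Definition}

All languages here are countable. A {\em universal Horn class} is the class of models of a set of universal Horn sentences. It is closed under substructures and nonempty direct products. Varieties and quasivarieties are examples. An algebra is {\em abelian} if $t(a,c)=t(a,d)$ implies $t(a',c)=t(a',d)$ for all terms $t$ and tuples $a,a',c,d$. For groups this is commutativity, and for rings it says that all products are zero.

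\begin{Theorem} \label{horn} Let $\K$ be a universal Horn class. If some positive primitive formula fails to be normal in some member of $\K$, then $\K$ is Borel complete. In particular, every variety or quasivariety containing a non-abelian algebra is Borel complete.
\end{Theorem}

The hypothesis is equivalent to some positive primitive formula having the order property in some member of $\K$. There are no assumptions of local finiteness or on congruences, and the language may be infinite. In fact, the complexity is already present in a single complete theory. Write $M^\omega$ for the direct power of $M$, and $M^\omega/\Fin$ for its reduced power modulo the Fr\'echet filter.

\begin{Theorem} \label{power} Let $M$ be any finitely generated structure. Either $M^\omega/\Fin$ is stable, or $\Th(M^\omega)$ is Borel complete.
\end{Theorem}

Combined with the theorem on torsion-free abelian groups, these results settle every universal Horn class of groups, monoids or rings: each is Borel complete or has only countably many countable members. They also show that a variety with a Taylor term (for instance, any congruence modular variety) is Borel complete unless its members are polynomially equivalent to modules.

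We fall short of classifying all varieties. Reduced powers of modules are always stable, so our theorems say nothing about them. In particular, we do not answer the question of \cite{LU2} about modules over non-commutative rings.

Theorem~\ref{horn} is a countable counterpart of the theorem of Baldwin and McKenzie \cite{BM} that non-abelian varieties have the maximal number of models in uncountable cardinalities. Our reduction uses Boolean powers $M[X]$, whose role in counting models goes back to Burris \cite{Bu}. When the space $X$ can be recovered from $M[X]$, Borel completeness follows at once from \cite{CG}. In general it cannot be recovered. For example, Tyrer Jones \cite{TJ} found a nontrivial finitely generated group $G\cong G\times G$, and then $G[X]\cong G[X\sqcup X]$ for every $X$. The new points here are a bound on how much information can be lost, valid for every finitely generated $M$ with unstable reduced power, and a coding of graphs that survives this loss.

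Section~\ref{old} collects the classical facts we need. We prove Theorems~\ref{horn} and~\ref{power} in Section~\ref{new} and derive the applications in Section~\ref{apps}.

\section{Summarizing Boolean powers} \label{old}

By a {\em Stone space} we mean a nonempty, compact, metrizable, zero-dimensional space. For a structure $M$ and a Stone space $X$, the {\em Boolean power} $M[X]$ is the substructure of $M^X$ consisting of the locally constant functions. We regard a tuple from $M[X]$ as a locally constant function whose values are tuples from $M$. The first fact follows from the Feferman--Vaught method, together with Tarski's classification of complete theories of Boolean algebras. See \cite{Ash,Bu}.

\begin{Fact} \label{FV} If $X$ is infinite and its isolated points are dense, then $M[X]\equiv M^\omega$. If $X$ is the Cantor space, then $M[X]\equiv M^\omega/\Fin$.
\end{Fact}

The next definition and the two lemmas after it are essentially due to Palyutin \cite{Pal}. We include the short proofs.

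\begin{Definition} {\em The {\em h-formulas} form the smallest set of formulas that contains the atomic formulas, is closed under $\wedge$, $\exists$ and $\forall$, and contains $\exists x\,\phi\wedge\forall x(\phi\rightarrow\psi)$ whenever it contains $\phi$ and $\psi$. Here $x$ may be a tuple.}
\end{Definition}

Every positive primitive formula is an h-formula.

\begin{Lemma} \label{pointwise} If $\theta$ is an h-formula and $f$ is a tuple from $M[X]$, then $M[X]\models\theta(f)$ if and only if $M\models\theta(f(t))$ for every $t\in X$.
\end{Lemma}

\begin{proof} We argue by induction on $\theta$. Atomic formulas and conjunctions are clear. For $\exists$, choose witnesses separately on the pieces of a finite clopen partition on which $f$ is constant. For $\forall$, test against constant functions. For $\exists x\,\phi\wedge\forall x(\phi\rightarrow\psi)$, the implication from right to left follows in the same way. For the converse, suppose the formula holds of $f$ in $M[X]$, and $M\models\phi(m,f(t))$. Choose $g$ with $M[X]\models\phi(g,f)$, and change its value to $m$ on a clopen neighborhood of $t$ on which $f$ is constant. Then $\phi(g,f)$ still holds. Hence so does $\psi(g,f)$, and $M\models\psi(m,f(t))$.
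\end{proof}

\begin{Lemma} \label{stable} $M^\omega/\Fin$ is stable if and only if every h-formula is normal in $M$.
\end{Lemma}

\begin{proof} By Fact~\ref{FV} we may work with $N:=M[X]$, where $X$ is the Cantor space. Suppose an h-formula $\phi$ satisfies (\ref{corner}). For a clopen set $U$, let $a_U$ equal $a'$ on $U$ and $a$ elsewhere, and define $b_U$ similarly. By Lemma~\ref{pointwise}, $N\models\phi(a_U,b_V)$ if and only if $U\cap V=\emptyset$. So $\phi$ has the order property in $N$.

For the converse, we first note that for h-formulas $\phi,\psi_0,\dots,\psi_{n-1}$, the formula $\exists x(\phi\wedge\bigwedge_i\neg\psi_i)$ is equivalent in $N$ to
$$\exists x\,\phi\ \wedge\ \bigwedge_{i<n}\neg\bigl(\exists x\,\phi\wedge\forall x(\phi\rightarrow\psi_i)\bigr).$$
Indeed, if the latter holds of $f$, then for each $i$ there is a nonempty clopen set $U_i$ on which $f$ is constant and $\exists x(\phi\wedge\neg\psi_i)$ holds pointwise. As $X$ has no isolated points, we may shrink the $U_i$ to be disjoint and then patch together a witness. The other direction is trivial. Thus every formula is equivalent in $N$ to a Boolean combination of h-formulas.

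If all h-formulas are normal in $M$, then they are normal in $N$ by Lemma~\ref{pointwise}. Normal formulas are stable, and so are Boolean combinations of stable formulas.
\end{proof}

The same construction of $a_U$ and $b_V$, carried out in $M^\omega$, justifies the remark on the order property following Theorem~\ref{horn}.

\section{Unstable powers are Borel complete.} \label{new}

\begin{Theorem} \label{main} Suppose $M$ is finitely generated and some h-formula is not normal in $M$. Then $\Th(M^\omega)$ is Borel complete.
\end{Theorem}

As in \cite{LU1}, the proof separates the coding of graphs from the algebra. First, in Proposition~\ref{recover}, we show that $M[X]$ determines $X$ up to an error drawn from a countable family $\Y$ of spaces that depends only on $M$. Then, in Proposition~\ref{engine}, we code graphs into Stone spaces in a way that is immune to any given countable family of errors.

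\begin{Definition} {\em Let $\Y$ be a family of compact metrizable spaces, possibly including the empty space. For Stone spaces $X,X'$, write $X\preceq_\Y X'$ if there are a partition of $X'$ into nonempty clopen sets $X_0,\dots,X_{k-1}$ and spaces $Y_0,\dots,Y_{k-1}\in\Y$ such that $X$ is homeomorphic to $\bigsqcup_{j<k}(X_j\times Y_j)$.}
\end{Definition}

\begin{Proposition} \label{recover} Suppose $M$ is finitely generated and some h-formula is not normal in $M$. There is a countable family $\Y$ of compact metrizable spaces such that, for all Stone spaces $X,X'$,
$$M[X]\cong M[X']\quad\Longrightarrow\quad X\preceq_\Y X'.$$
\end{Proposition}

\begin{proof} Fix an h-formula $\phi(x,y)$ and tuples $a,a',b,b'$ satisfying (\ref{corner}). We begin by attaching a space to any countable structure $N$ with suitable parameters. Call a pair $(c,c')$ of tuples from $N$, of the same length as $x$, {\em admissible} if $N\models\exists y(\phi(c,y)\wedge\phi(c',y))$. For an admissible pair, put
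$$Z(N,c,c'):=\{x: N\models\forall y\,(\phi(c,y)\wedge\phi(c',y)\rightarrow\phi(x,y))\}.$$
Call $p\subseteq Z(N,c,c')$ {\em consistent} if for every finite $p_0\subseteq p$, including $p_0=\emptyset$,
$$N\models\exists y\Bigl(\phi(c,y)\wedge\neg\phi(c',y)\wedge\bigwedge_{x\in p_0}\phi(x,y)\Bigr).$$
By Zorn's Lemma, every consistent set extends to a maximal one. Let $S(N,c,c')$ be the set of maximal consistent sets, topologized as a subspace of the power set of $N^{|x|}$ with the product topology. Note that $c$ and $c'$ both lie in $Z(N,c,c')$. Every member of $S(N,c,c')$ contains $c$ and omits $c'$.

We compute this space when $N=M[X]$. Fix an admissible pair $(c,c')$ in $M[X]$. By Lemma~\ref{pointwise}, each $(c(t),c'(t))$ is admissible in $M$. Write $Z:=Z(M[X],c,c')$, $Z_t:=Z(M,c(t),c'(t))$ and $S_t:=S(M,c(t),c'(t))$. The formula defining $Z$, conjoined with admissibility, is an h-formula, so
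$$Z=\{x: x(t)\in Z_t\hbox{ for all }t\in X\}.$$
Let $\Sigma:=\{(t,q):t\in X,\ q\in S_t\}$, a subspace of the product of $X$ with the power set of $M^{|x|}$. For $(t,q)\in\Sigma$, put $q^t:=\{x\in Z:x(t)\in q\}$.

\medskip
\noindent{\bf Claim 1.} A set $p\subseteq Z$ is consistent if and only if $p\subseteq q^t$ for some $(t,q)\in\Sigma$.

\begin{proof} For finite $p_0\subseteq Z$, let $K(p_0)$ be the set of $t\in X$ such that $\{x(t):x\in p_0\}$ is consistent for $(M,c(t),c'(t))$. This set is clopen. We show that $p_0$ is consistent if and only if $K(p_0)\neq\emptyset$.

If $y$ witnesses the consistency of $p_0$, then $\phi(c'(t),y(t))$ fails at some $t$, by Lemma~\ref{pointwise}. Then $y(t)$ witnesses that $t\in K(p_0)$. Conversely, suppose $m$ witnesses that $t\in K(p_0)$. Choose $d$ with $M[X]\models\phi(c,d)\wedge\phi(c',d)$. As $p_0\subseteq Z$, we also have $\phi(x,d)$ for each $x\in p_0$. Let $U$ be a clopen neighborhood of $t$ on which $c$, $c'$ and the members of $p_0$ are constant. The function equal to $m$ on $U$ and to $d$ off $U$ witnesses the consistency of $p_0$.

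Since $K(p_0\cup p_1)\subseteq K(p_0)\cap K(p_1)$ and $X$ is compact, $p$ is consistent if and only if a single $t$ lies in $K(p_0)$ for all finite $p_0\subseteq p$. This says that $\{x(t):x\in p\}$ is consistent, that is, contained in some $q\in S_t$.
\end{proof}

\noindent{\bf Claim 2.} The map $(t,q)\mapsto q^t$ is a homeomorphism from $\Sigma$ onto $S(M[X],c,c')$.

\begin{proof} Call a nonempty clopen set $U$ {\em small} if $c$ and $c'$ are constant on it. For small $U$ and $m\in Z_t$, where $t\in U$, let $x_{m,U}$ equal $m$ on $U$ and $c$ off $U$. Let $x_U$ be the special case $m=c'(t)$. These functions lie in $Z$, and for every $(s,r)\in\Sigma$,
\begin{equation} \label{test}
x_{m,U}\in r^s\ \Longleftrightarrow\ (s\notin U\hbox{ or }m\in r),\qquad\qquad x_U\in r^s\ \Longleftrightarrow\ s\notin U.
\end{equation}
Suppose $q^t\subseteq r^s$. If $s\neq t$, take a small $U$ containing $s$ but not $t$. Then $x_U\in q^t\setminus r^s$, a contradiction. So $s=t$. Taking a small $U$ containing $t$ and applying (\ref{test}) to each $m\in q$ gives $q\subseteq r$, whence $q=r$. Thus distinct points of $\Sigma$ give incomparable sets. By Claim~1, our map is a bijection onto $S(M[X],c,c')$.

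It is continuous because each $x$ is locally constant. For the inverse, note that the topology of $\Sigma$ is generated by the sets $\{(s,r):s\in U\}$ and $\{(s,r):s\in U,\ m\in r\}$ for small $U$, together with their complements. By (\ref{test}), each of these has clopen image.
\end{proof}

The space $S(M,a,a')$ may well be a Cantor set, in which case its product with $X$ retains nothing of $X$. So we cut down to a single fiber. By (\ref{corner}), the pair $(a,a')$ is admissible and the empty set is consistent for it. Fix $q_0\in S(M,a,a')$. For a homomorphism $\iota:M\rightarrow N$ such that $(\iota a,\iota a')$ is admissible, put
$$S(N,\iota):=\{p\in S(N,\iota a,\iota a'):\iota[q_0]\subseteq p\}.$$
Let $\Y$ consist of those spaces $S(M,f)$ that are compact, where $f$ ranges over the endomorphisms of $M$ with $(fa,fa')$ admissible. Since $M$ is countable and finitely generated, it has only countably many endomorphisms. So $\Y$ is countable.

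Now suppose $h:M[X]\rightarrow M[X']$ is an isomorphism. Let $\iota:M\rightarrow M[X]$ send each element to the corresponding constant function, and let $\iota':=h\circ\iota$. For $t\in X$ and $q\in S(M,a,a')$, we have $\iota[q_0]\subseteq q^t$ if and only if $q_0\subseteq q$, which by maximality means $q=q_0$. So Claim~2 gives
$$X\cong S(M[X],\iota)\cong S(M[X'],\iota').$$
In particular, $\iota'[q_0]\subseteq Z(M[X'],\iota'a,\iota'a')$.

Partition $X'$ into nonempty clopen sets $X_0,\dots,X_{k-1}$ on which the $\iota'$-images of the finitely many generators of $M$ are constant. Then for every $m\in M$, the function $\iota'(m)$ is constant on $X_j$, say with value $f_j(m)$. Each $f_j$ is an endomorphism of $M$, and $(f_ja,f_ja')$ is admissible. For $t\in X_j$ and $q\in S(M,f_ja,f_ja')$, we have $\iota'[q_0]\subseteq q^t$ if and only if $f_j[q_0]\subseteq q$. Applying Claim~2 to $M[X']$ yields
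$$X\cong S(M[X'],\iota')\cong\bigsqcup_{j<k}\bigl(X_j\times S(M,f_j)\bigr).$$
As $X$ is compact, so is each $S(M,f_j)$. Thus $X\preceq_\Y X'$.
\end{proof}

Next we construct the spaces that code graphs. The labelled tree of tuples used below comes from \cite{FS}. When $\Y$ consists of a one-point space, the following Proposition is a form of the theorem of Camerlo and Gao \cite{CG}, which was recently strengthened in another direction in \cite{GHM}. Our proof does not rely on either paper.

\begin{Proposition} \label{engine} Let $\Y$ be any countable family of compact metrizable spaces. To each graph $G$ with universe $\omega$ one can assign an infinite Stone space $X_G$, whose isolated points are dense, so that:
\begin{enumerate}
\item if $G\cong H$, then $X_G$ and $X_H$ are homeomorphic;
\item if $X_G\preceq_\Y X_H$, then $G\cong H$; and
\item for any countable $M$ with at least two elements, there is a Borel map sending $G$ to a copy of $M[X_G]$ with universe $\omega$.
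\end{enumerate}
\end{Proposition}

\begin{proof} Call a point $z$ of a compact metrizable space {\em scattered} if it lies outside the perfect kernel. In that case, let $\rk(z)$ be its Cantor--Bendixson rank, so that isolated points have rank $0$. For any point $z$, let $\rho(z)$ be the least ordinal $\alpha$ such that some neighborhood of $z$ contains no scattered point of rank $\ge\alpha$. These notions are {\em local}, meaning that they are preserved by homeomorphisms between open sets.

A point is scattered exactly when it has a countable neighborhood. So a point $(z,y)$ of a product is scattered if and only if both $z$ and $y$ are, and then
\begin{equation} \label{natural}
\rk(z,y)\le\rk(z)\oplus\rk(y),
\end{equation}
where $\oplus$ is the natural sum of ordinals. This follows by induction, since the right side is strictly smaller at all other points sufficiently near $(z,y)$.

Choose a countable ordinal $\beta\ge\omega$ above the rank of every scattered point of every $Y\in\Y$. Choose a countable ordinal $\gamma>\beta$ of the form $\omega^\delta$. The ordinals below $\gamma$ are closed under $\oplus$. Fix an increasing sequence $(\gamma_i:i\in\omega)$ cofinal in $\gamma$.

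\medskip
\noindent{\em Markers.} Let $P:=2^{\le\omega}$ with its usual compact topology, in which the finite sequences are isolated and dense, and $2^\omega$ is the perfect kernel. For $2\le\ell<\omega$, form $K_\ell$ from the disjoint union of $P$ and the ordinal interval $[0,\omega^\ell]$ by identifying one point of $2^\omega$ with $\omega^\ell$. Then $K_\ell$ is a Stone space with dense isolated points. Its scattered points have ranks exactly $0,\dots,\ell-1$. The identified point is not scattered and has $\rho=\ell$. Every other non-scattered point has $\rho=1$.

\medskip
\noindent{\em Labels.} Fix a surjection $\pi:\omega\rightarrow\omega$ with infinite fibers. We refer to elements of $\omega^{<\omega}$ as {\em nodes}, and to $\emptyset$ as the {\em root}. Given a graph $G$ and a node $s$ of length $n\ge1$, let $\lambda_G(s)\ge2$ be an integer that codes, by a fixed injective coding, both $n$ and the quantifier-free type of $(\pi(s_0),\dots,\pi(s_{n-1}))$ in $G$. In particular, the label of a node determines its length.

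\medskip
\noindent{\em The space.} The underlying set of $X_G$ is the disjoint union of $\omega^{\le\omega}$ and of spaces $K(s,i)$, for $s\in\omega^{<\omega}$ and $i\in\omega$. For $s\ne\emptyset$, $K(s,i)$ is a copy of $K_{\lambda_G(s)}$. The space $K(\emptyset,i)$ is a copy of $[0,\omega^{\gamma_i}]$. For a node $s$, let the {\em cone} $C_s$ consist of all $u\in\omega^{\le\omega}$ extending $s$, together with the spaces $K(u,i)$ for all nodes $u$ extending $s$ and all $i$. Thus
$$C_s=\{s\}\ \sqcup\ \bigsqcup_{i\in\omega}K(s,i)\ \sqcup\ \bigsqcup_{i\in\omega}C_{s\cat i}.$$
As a basis for the topology, take the Boolean algebra generated by the cones and the clopen subsets of the spaces $K(s,i)$. This algebra is countable and separates points. An ultrafilter on it either contains some $K(s,i)$, or contains the cones along an infinite branch, or contains some $C_s$ but none of the sets $K(s,i)$, $C_{s\cat i}$. In each case it is the ultrafilter of a point. So $X_G$ is a Stone space.

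The basic neighborhoods of a branch $u\in\omega^\omega$ are the cones containing it. The basic neighborhoods of a node $s$ are obtained from $C_s$ by removing finitely many of the sets $K(s,i)$ and $C_{s\cat i}$. Hence every neighborhood of a point of $\omega^{\le\omega}$ contains a cone, and so contains copies of $K_\ell$ for infinitely many $\ell$. It follows that the isolated points of $X_G$ are dense. It also follows that each $u\in\omega^{\le\omega}\setminus\{\emptyset\}$ has $\rho(u)=\omega$, since the scattered points outside $\bigcup_iK(\emptyset,i)$ have finite rank. Finally, by the choice of the $\gamma_i$,
\begin{equation} \label{root}
\rho(\emptyset)=\gamma,\qquad\hbox{and}\qquad\rho(z)<\gamma\ \hbox{ for every other }z\in X_G.
\end{equation}

For (1), let $g:G\rightarrow H$ be an isomorphism. As the fibers of $\pi$ are infinite, $g$ lifts to a permutation $\sigma$ of $\omega$ with $\pi\circ\sigma=g\circ\pi$. Acting coordinatewise, $\sigma$ permutes $\omega^{\le\omega}$, and $\lambda_H(\sigma s)=\lambda_G(s)$ for all nodes $s\neq\emptyset$. Extend $\sigma$ by mapping each $K(s,i)$ identically onto $K(\sigma s,i)$. This is a homeomorphism from $X_G$ onto $X_H$.

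For (3), fix enumerations of the clopen subsets of each $K_\ell$ and each $[0,\omega^{\gamma_i}]$. This indexes the generators of the clopen algebra of $X_G$ by a set that does not depend on $G$. Whether a given Boolean combination of generators is empty depends on only finitely many labels. Each element of $M[X_G]$ is named by a finite partition of $X_G$ into such combinations, with an element of $M$ assigned to each piece. Whether a name is valid, and whether an atomic formula holds of named elements, both reduce to finitely many questions of emptiness. As $M[X_G]$ is infinite, listing the least names of its elements in order gives the required Borel map.

It remains to prove (2), which we do in three steps.

\medskip
\noindent{\bf Claim 1.} Any homeomorphism from an open subset of $X_G$ onto an open subset of $X_H$ sends a node with label $\ell$ to a node with label $\ell$.

\begin{proof} Let $A_\ell$ be the set of non-scattered points $z\in X_G$ with $\rho(z)=\ell$, and let $A_\ell'$ be its set of accumulation points. Let $N_\ell$ be the set of nodes with label $\ell$. We show that $N_\ell$ is the set of isolated points of $A_\ell'$. This suffices, as that description is local and applies equally to $X_H$.

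The set $A_\ell$ consists of one point from each $K(s,i)$ with $s\in N_\ell$. Hence $A'_\ell\subseteq\omega^{\le\omega}$, and we may assume $N_\ell\neq\emptyset$. All members of $N_\ell$ have the same length $n$. Suppose $s$ is any node of length $n$. If $s\notin N_\ell$, then $C_s$ misses $A_\ell$. If $s\in N_\ell$, then $A_\ell\cap C_s$ is a sequence converging to $s$, so $s$ is an isolated point of $A'_\ell$ and is its only point in $C_s$.

Any other point $u\in A'_\ell$ is therefore a node of length less than $n$. Each basic neighborhood of $u$ meets $A_\ell$, and so meets $C_s$ for some $s\in N_\ell$. By the form of basic neighborhoods, it then contains $C_s$. Thus $u$ is a limit of points of $N_\ell$ and is not isolated in $A'_\ell$.
\end{proof}

Say that a node $s$ of $X_G$ and a node $t$ of $X_H$ are {\em matched} if they have the same length and some homeomorphism from an open neighborhood of $s$ onto an open neighborhood of $t$ sends $s$ to $t$.

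\medskip
\noindent{\bf Claim 2.} If the two roots are matched, then $G\cong H$.

\begin{proof} Suppose $s$ and $t$ are matched by $h$. By Claim~1, they are both roots or they have the same label. So $\{(\pi(s_i),\pi(t_i)):i<|s|\}$ is a partial isomorphism from $G$ to $H$. We show that these partial isomorphisms form a back-and-forth system.

Fix a vertex $v$ of $G$. The infinitely many nodes $s\cat i$ with $\pi(i)=v$ converge to $s$. So for some such $i$, the node $s\cat i$ lies in the domain of $h$ and $h(s\cat i)\in C_t$. By Claim~1, $h(s\cat i)$ is a node with the same label as $s\cat i$, and hence has length $|t|+1$. As it lies in $C_t$, it equals $t\cat j$ for some $j$. Thus $h$ matches $s\cat i$ with $t\cat j$, and our partial isomorphism extends to $v$. The other direction is symmetric.
\end{proof}

\noindent{\bf Claim 3.} If $X_G\preceq_\Y X_H$, then the two roots are matched.

\begin{proof} Identify $X_G$ with $\bigsqcup_{j<k}(X_j\times Y_j)$, where the $X_j$ form a clopen partition of $X_H$ and each $Y_j\in\Y$. Say the root of $X_G$ is $(x,y)\in X_j\times Y_j$. If $x$ were not the root of $X_H$, then $\rho(x)<\gamma$ by (\ref{root}). Then (\ref{natural}) would give $\rho(x,y)\le\rho(x)\oplus\beta<\gamma$, contradicting (\ref{root}). So $x$ is the root of $X_H$.

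The set $X_j\times Y_j$ is open and nonempty in $X_G$, so it contains an isolated point. Hence $Y_j$ has an isolated point $y'$. Then $X_j\times\{y'\}$ is open in $X_G$, so $\rho(x,y')=\rho(x)=\gamma$. By (\ref{root}), $(x,y')$ is the root of $X_G$. The projection from $X_j\times\{y'\}$ onto $X_j$ now matches the roots.
\end{proof}

Claims 2 and 3 together give (2), completing the proof of the Proposition.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}}

\medskip

Let $\Y$ be the family given by Proposition~\ref{recover}, and let $G\mapsto X_G$ be the assignment given by Proposition~\ref{engine} for this $\Y$. By (\ref{corner}), $M$ has at least two elements. So $G\mapsto M[X_G]$ is a Borel map, and by Fact~\ref{FV} its values are models of $\Th(M^\omega)$. If $G\cong H$, then $X_G$ and $X_H$ are homeomorphic, so $M[X_G]\cong M[X_H]$. Conversely, if $M[X_G]\cong M[X_H]$, then $X_G\preceq_\Y X_H$, so $G\cong H$. As graphs are Borel complete, so is $\Th(M^\omega)$. \qed

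\medskip
\noindent{\bf Proof of Theorems~\ref{horn} and~\ref{power}}

\medskip

Theorem~\ref{power} is immediate from Lemma~\ref{stable} and Theorem~\ref{main}.

For Theorem~\ref{horn}, suppose a positive primitive formula $\phi$ satisfies (\ref{corner}) in some $N\in\K$. Let $M\subseteq N$ be generated by $a,a',b,b'$ together with witnesses for the three true instances of $\phi$. As $\phi$ is existential, (\ref{corner}) holds in $M$. Since $M^\omega\in\K$ and $\K$ is elementary, every model of $\Th(M^\omega)$ lies in $\K$. Now apply Theorem~\ref{main}.

Finally, suppose an algebra is not abelian, say $t(a,c)=t(a,d)$ but $t(a',c)\neq t(a',d)$. Then the atomic formula $t(x,y_1)=t(x,y_2)$ satisfies (\ref{corner}) with $b=(c,c)$ and $b'=(c,d)$. \qed

\section{Dichotomies for classes of algebras} \label{apps}

Below, groups and rings have a symbol for inverses (additive inverses, for rings) and monoids have a symbol for the identity. Rings need not be associative or have a unit.

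\begin{Corollary} \label{groups} Let $\K$ be a universal Horn class of groups, of monoids, or of rings. If the members of $\K$ are abelian groups of bounded exponent (with zero multiplication, in the case of rings), then $\K$ has only countably many countable members up to isomorphism. Otherwise, $\K$ is Borel complete.
\end{Corollary}

\begin{proof} The first statement holds because an abelian group of bounded exponent is a direct sum of cyclic groups. For the second, suppose $\K$ is not Borel complete. By Theorem~\ref{horn}, every positive primitive formula is normal in every member.

For groups and monoids, apply this to $xy=yx$ with $a=b=1$ to see that all members are commutative. For rings, apply it to $xy=0$ with $a=b=0$ to see that multiplication is zero. For monoids, the formula $\exists z(xz=y)$ holds of $(1,m)$, $(m,m)$ and $(1,1)$, and so holds of $(m,1)$. Thus all members are groups.

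If the exponents were unbounded, then some product of members would have an element of infinite order. For monoids, this element would generate a member of $\K$ that is not a group, which is impossible. For groups and rings, $\K$ would contain $\Z$, and hence every finitely generated torsion-free abelian group. Being a universal class, it would contain every torsion-free abelian group. It would then be Borel complete by \cite{PS,LU1}.
\end{proof}

A {\em Taylor term} for a variety is an idempotent term $t(x_1,\dots,x_n)$ such that, for each $i$, the variety satisfies an identity $t(u_1,\dots,u_n)=t(v_1,\dots,v_n)$ in the variables $x,y$ with $u_i=x$ and $v_i=y$. Every congruence modular variety has one. A variety is {\em affine} if its members are polynomially equivalent to modules.

\begin{Corollary} A variety with a Taylor term is either Borel complete or affine. Every nontrivial congruence distributive variety is Borel complete.
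\end{Corollary}

\begin{proof} Suppose $\V$ has a Taylor term and is not Borel complete. By Theorem~\ref{horn}, all its members are abelian. Kearnes, Kiss and Szendrei \cite{KKS} proved that such a variety, if not affine, has a nontrivial {\em strongly abelian} subvariety. In a strongly abelian algebra, $t(a,c)=t(b,d)$ implies $t(a,e)=t(b,e)$ for all terms $t$, elements $a,b$ and tuples $c,d,e$. There the Taylor identities make $t$ independent of each of its variables, and idempotence makes the algebra trivial. So $\V$ is affine.

The second statement follows, since the square of a nonzero module has a non-distributive congruence lattice.
\end{proof}

For example, every nontrivial variety of lattices or of Heyting algebras is Borel complete. Theorem~\ref{horn} also recovers the main result of \cite{MS}. Steiner triple systems are interdefinable with Steiner quasigroups, which form a variety. The equation $(xy)(zw)=(xz)(yw)$ holds whenever $y=z$ or $x=w$, but it is not an identity of the Fano plane. So it is not normal there, as a formula in $x$ and $(y,z,w)$.

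\begin{Corollary} If $G$ is a finitely generated group, then $\Th(G^\omega)$ is Borel complete unless $G$ is finite and abelian. If $R$ is a finitely generated ring with nonzero multiplication, then $\Th(R^\omega)$ is Borel complete.
\end{Corollary}

\begin{proof} Non-abelian groups and rings are covered by Theorem~\ref{main}, using the formulas $xy=yx$ and $xy=0$. Suppose $G=\Z^r\oplus F$ with $r\ge1$ and $F$ finite. Laskowski and Ulrich \cite{LU3} proved that $\Th(\Z^{(\omega)})$ is Borel complete. The map $A\mapsto A\oplus F^{(\omega)}$ sends its models to models of $\Th(G^\omega)$, and $A$ is recovered as the quotient by the torsion subgroup.
\end{proof}

\begin{Remark} {\em Theorem~\ref{main} also applies to some abelian algebras. Let $M$ be the semigroup obtained from the rectangular band $\{0,1\}^2$, in which $(i,j)(k,l)=(i,l)$, by adding an element $e$ that multiplies as $(1,1)$ does. The h-formula
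$$\exists z(zz=xy)\wedge\forall z(zz=xy\rightarrow z=xy)$$
fails exactly when $xy=(1,1)$. It therefore satisfies (\ref{corner}) with $a=b=(0,0)$ and $a'=b'=(1,1)$. So the variety of semigroups satisfying $xyz=xz$, all of whose members are abelian, is Borel complete.}
\end{Remark}

\begin{Remark} {\em Finite generation cannot be dropped from Theorem~\ref{power}. If $M$ is an atomless Boolean algebra, then $M^\omega/\Fin$ is unstable while $\Th(M^\omega)$ is $\aleph_0$-categorical. Nor can `Horn' be dropped from Theorem~\ref{horn}. Vector spaces over ${\mathbb F}_2$ with a relation for the vanishing of an alternating bilinear form make up a universal class in which an atomic formula has the order property. Its countable members are nevertheless classified by two dimensions. We do not know whether every universal Horn class with an unstable member is Borel complete.}
\end{Remark}

\begin{thebibliography}{99}

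\bibitem{Ash} C.\ J.\ Ash, Reduced powers and Boolean extensions, {\it J.\ London Math.\ Soc.} (2) {\bf 9} (1975), 429--432.

\bibitem{BM} J.\ T.\ Baldwin and R.\ N.\ McKenzie, Counting models in universal Horn classes, {\it Algebra Universalis} {\bf 15} (1982), 359--384.

\bibitem{Bu} S.\ Burris, Boolean powers, {\it Algebra Universalis} {\bf 5} (1975), 341--360.

\bibitem{CG} R.\ Camerlo and S.\ Gao, The completeness of the isomorphism relation for countable Boolean algebras, {\it Trans.\ Amer.\ Math.\ Soc.} {\bf 353} (2001), 491--518.

\bibitem{FS} H.\ Friedman and L.\ Stanley, A Borel reducibility theory for classes of countable structures, {\it J.\ Symbolic Logic} {\bf 54} (1989), 894--914.

\bibitem{GHM} D.\ Gonzalez, M.\ Harrison-Trainor and A.\ Montalb\'an, Boolean algebras are faithfully Borel complete, arXiv:2612.00354.

\bibitem{KKS} K.\ A.\ Kearnes, E.\ W.\ Kiss and \'A.\ Szendrei, Minimal abelian varieties of algebras, I, {\it Internat.\ J.\ Algebra Comput.} {\bf 31} (2021).

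\bibitem{LU1} M.\ C.\ Laskowski and D.\ S.\ Ulrich, A proof of the Borel completeness of torsion free abelian groups, arXiv preprint, February 2022.

\bibitem{LU2} M.\ C.\ Laskowski and D.\ S.\ Ulrich, Borel complexity of modules, arXiv:2209.06898.

\bibitem{LU3} M.\ C.\ Laskowski and D.\ S.\ Ulrich, Borel completeness of $R$-modules when $R$ fails the DCC on pp-definable subgroups, arXiv:2608.24737.

\bibitem{MS} G.\ Ma and S.\ Song, Borel completeness of the class of countable Steiner triple systems, arXiv:2608.20955.

\bibitem{Pal} E.\ A.\ Palyutin, Categorical Horn classes, I, {\it Algebra and Logic} {\bf 19} (1980), 377--400.

\bibitem{PS} G.\ Paolini and S.\ Shelah, Torsion-free abelian groups are Borel complete, {\it Ann.\ of Math.} (2) {\bf 199} (2024), 1177--1224.

\bibitem{TJ} J.\ M.\ Tyrer Jones, Direct products and the Hopf property, {\it J.\ Austral.\ Math.\ Soc.} {\bf 17} (1974), 174--196.

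\end{thebibliography}

\end{document}
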